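\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{tp}
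\DeclareMathOperator{\twr}{twr}

\begin{document}

\title{Polynomially bounded structures have many indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a polynomially bounded o-minimal expansion of the real field, the Ramsey function of a definable relation on points of $\Rr^d$ is bounded by a tower of height $2d+1$, whatever the arity of the relation. This extends a theorem of Chernikov, Starchenko and Thomas from dimension one to all dimensions. In every dimension, the existence of such a bound characterizes polynomial boundedness.
\end{abstract}

\maketitle

\section{Introduction}

Every long enough sequence in a structure has a long subsequence which is indiscernible for a given formula. The following function measures how long the original sequence must be.

\begin{defn}
Let $\varphi(x_1,\dots,x_k;z)$ be a formula in some structure, where each $x_i$ is a $d$-tuple. We call $k$ the \emph{arity} and $d$ the \emph{dimension} of $\varphi$. Given a parameter $b$, a sequence $(a_i)$ of $d$-tuples is \emph{homogeneous} if $\varphi(a_{i_1},\dots,a_{i_k};b)$ has the same truth value for all $i_1<\dots<i_k$. Let $R_\varphi(n)$ be the least $N$ such that, for every $b$, every sequence of length $N$ has a homogeneous subsequence of length $n$.
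\end{defn}

Put $\twr_1(x)=x$ and $\twr_{h+1}(x)=2^{\twr_h(x)}$, and assume throughout that $n\ge2$. Ramsey's theorem gives $R_\varphi(n)\le\twr_k(Cn)$. In tame structures one exponential can be saved.

\begin{fact}\label{fac:distal}
\cite{CST} If $\varphi$ is a formula of arity $k\ge2$ in an o-minimal structure, then $R_\varphi(n)\le\twr_{k-1}(n^C)$ for some $C$.
\end{fact}

For the real field this is due to Conlon, Fox, Pach, Sudakov and Suk \cite{CFPSS}, and the case $k=2$ comes from \cite{CS}. The height of this tower still grows with the arity. In dimension one it need not. Recall that an expansion of the real field is \emph{polynomially bounded} if every definable function $\Rr\to\Rr$ is eventually bounded in absolute value by a polynomial. Among the o-minimal examples are the real field and its expansions by restricted analytic functions and by real powers.

\begin{fact}\label{fac:dimone}
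\cite{CST}
\begin{enumerate}
\item If $\varphi$ is a formula of dimension $1$ in a polynomially bounded o-minimal expansion of the real field, then $R_\varphi(n)\le\twr_3(Cn)$ for some $C$.
\item In $(\Rr,+,\cdot,\exp)$, for every $h$ there are a formula $\varphi$ of dimension $1$ and $c>0$ such that $R_\varphi(n)\ge\twr_h(cn)$ for all large $n$.
\end{enumerate}
\end{fact}

Part (1) generalizes a theorem of Bukh and Matou\v{s}ek \cite{BM} about the real field. In higher dimensions the height must increase.

\begin{fact}\label{fac:lower}
\cite[Theorem 1.3]{EMRS} For every $d\ge2$ there are a formula $\varphi$ of dimension $d$ in the real field and $c>0$ such that $R_\varphi(n)\ge\twr_{d+2}(cn)$ for all large $n$.
\end{fact}

This leaves the following problem.

\begin{question}\label{q:main}
In a polynomially bounded o-minimal expansion of the real field, is $R_\varphi$ bounded by a tower whose height depends only on the dimension of $\varphi$?
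\end{question}

For the real field the question is raised in \cite{EMRS}, and Jin and Tomon \cite{JT} point out that it seems hard already for $d=2$. For semialgebraic relations the height can be bounded in terms of the degree instead \cite{JT,AT}, but the degree has no counterpart in a general o-minimal structure. We know of no published answer in any dimension $d\ge2$. We answer the question for all the structures and all dimensions.

\begin{mainthm}\label{mainA}
Let $\RR$ be a polynomially bounded o-minimal expansion of the real field, and let $\varphi$ be a formula of dimension $d$ and any arity. Then there is $C$ such that
\[
R_\varphi(n)\le\twr_{2d+1}(n^C)\qquad\text{for all } n\ge2 .
\]
\end{mainthm}

Together with Fact \ref{fac:lower}, this shows that the optimal height is linear in $d$. We do not determine it exactly: it lies between $d+2$ and $2d+1$. The constant $C$ comes from a compactness argument. For $d=1$ we recover the height in Fact \ref{fac:dimone}, but with $n^C$ in place of $Cn$.

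\subsection{The idea of the proof}

Kaplan and Shelah \cite{KS} built a dependent theory in which nothing short of an Erd\H{o}s cardinal guarantees an infinite indiscernible subsequence. Its models are stacks of trees joined by definable maps. An indiscernible sequence in one of the trees is either a fan or almost increasing. In the second case one replaces it by the sequence of places at which it leaves a branch, and sends that sequence to the next tree. One tree suffices to step from $\lambda$ to $2^\lambda$, and their stack is infinite. Our argument resembles this analysis but has the opposite purpose. We show that in our setting the stack has at most two trees for each coordinate, and that each costs one exponential.

Consider a long sequence $(w_s,y_s)$ in a nonstandard model, where $(w_s)$ has already been made indiscernible and $y_s$ is one more coordinate. The balls of the natural valuation $v$ form a tree. A definable function $\theta$ selects a branch, which moves with $w_s$, and $v(y_s-\theta(w_s))$ is the level at which $y_s$ leaves that branch. If no branch produces new levels, we show that $y_s$ adds nothing to the type. Otherwise we replace $y_s$ by these levels. They lie in an ordered vector space, whose archimedean classes give the second tree. Polynomial boundedness ensures that there is no third.

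The main obstacle is finding the branch. It may take arbitrarily many terms of the sequence to determine the parameters of $\theta$, so a direct appeal to Ramsey's theorem would cost a tower that grows with $\varphi$. We therefore replace each term by a block of terms which look alike from outside. If the level is constant on blocks, we prove that it can be read off from just two blocks, and so Ramsey's theorem for triples of blocks is enough. The reason is that the difference of two definable branches is never a step function.

\subsection{Description of the paper}

Section \ref{sec:prelim} collects facts on dependent theories, valuations and hyperfinite sequences. In Section \ref{sec:analysis} we show that the type of an indiscernible sequence is controlled by finitely many values attached to each term. Section \ref{sec:steps} treats the main obstacle. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:other} gives some consequences.

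\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

Until the end of Section \ref{sec:main}, $\RR$ is as in Main Theorem \ref{mainA}. Since only one formula is at stake, we pass to a reduct in a finite language, and then name all real numbers. \emph{Small} means of size at most $2^{\aleph_0}$, and all parameter sets are small unless they are visibly hyperfinite.

We work in a nonstandard universe, which we take to be a special model whose cardinality has cofinality greater than $2^{\aleph_0}$ (see \cite[Section 10.4]{Hod}). Thus every small, finitely satisfiable family of internal conditions is satisfiable, and the extension $\C$ of $\RR$ is a monster model of its theory.

We write $\gen A$ for the definable closure of $A$. We use the basic theory of o-minimality \cite{vdD98} freely. In particular, there are definable Skolem functions, so $\gen A$ is an elementary submodel of $\C$. Definable closure has the exchange property, and the type of an element over a model is determined by its cut.

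For a sequence $(a_s)$ and a set or tuple $F$ of indices, $a_F$ denotes $(a_s)_{s\in F}$. We write $\bar s<\bar s'$ if every entry of $\bar s$ is below every entry of $\bar s'$. A sequence is \emph{$k$-indiscernible} over $A$ if all its increasing $k$-tuples have the same type over $A$.

\subsection*{Dependent theories}

O-minimal theories are dependent, so the following holds in $\C$. See \cite[Lemma 2.7, Theorem 3.33 and Chapter 6]{Sim}.

\begin{fact}\label{fac:nip}
\begin{enumerate}
\item For a finite set $\Delta$ of formulas, the number of $\Delta$-types over a finite set is bounded by a polynomial in its size.
\item For every formula $\psi(x;z)$ there is a number $q$ such that, for every $b$, the truth value of $\psi(a_s;b)$ changes at most $q$ times along any indiscernible sequence $(a_s)$.
\item Given an indiscernible sequence and a formula $\psi(x_1,\dots,x_k;b)$, the sequence can be cut into finitely many convex pieces, each of which is homogeneous for this formula.
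\end{enumerate}
\end{fact}

\subsection*{Valuations}

Let $v:\C^\times\to\Gamma$ be the valuation whose ring is the convex hull of $\Rr$, with $v(0)=\infty$. We write
\[
a\asymp b \iff v(a)=v(b),\qquad a\prec b\iff v(a)>v(b),\qquad a\sim b\iff a-b\prec b .
\]
Since the reals are named, each of these relations is decided by $\tp(a,b)$. If $a\asymp b\ne0$, then $a\sim\tau b$ for a real number $\tau$.

Let $\Lambda$ be the field of those reals $\lambda$ for which $x\mapsto x^\lambda$ is definable on $(0,\infty)$. Then $\Gamma$ is an ordered $\Lambda$-vector space, and $\Gamma(A)=v(\gen A^\times)$ is a subspace. For a tuple $x$ of $t$ positive elements and $\lambda\in\Lambda^t$, we write $x^\lambda$ for the corresponding monomial and $\lambda\cdot v(x)$ for its value. Polynomial boundedness is used through the next fact.

\begin{fact}\label{fac:val}
\begin{enumerate}
\item \textup{(Wilkie inequality, \cite[Section 5]{vdD97})} For a tuple $b$ of length $m$, the space $\Gamma(Ab)/\Gamma(A)$ has dimension at most $m$.
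\item \textup{(Valuation property, \cite[Section 9]{vdDS})} If $y\in\C$ and $\Gamma(Ay)\ne\Gamma(A)$, then $v(y-b)\notin\Gamma(A)$ for some $b\in\gen A$.
\end{enumerate}
\end{fact}

\begin{rem}\label{rem:immediate}
Let $K$ be a small model and $y\notin K$. For $b\in K$, the value $v(y-b)$ is the maximum of the set $v(y-K)$ exactly when it is not in $\Gamma(K)$. By the valuation property, $\Gamma(Ky)=\Gamma(K)$ if and only if $v(y-K)$ has no maximum. In that case we say that $y$ is \emph{immediate} over $K$, and an element $b$ realizes $\tp(y/K)$ if and only if $v(y-b)>v(y-K)$.

Indeed, if this inequality holds, then $b-c\sim y-c$ for all $c\in K$. Conversely, given $c\in K$ there are $c',\rho\in K$ with $|y-c'|<\rho\prec y-c$. A realization $b$ also satisfies $|b-c'|<\rho$, so $y-b\prec y-c$.
\end{rem}

\subsection*{Large sequences}

Fix $n\in{}^*\Nn$ with $n\ge2$.

\begin{defn}
Let $h\ge1$ be standard. A set $S\subseteq{}^*\Nn$ is \emph{$h$-large} if it is internal and hyperfinite, and $|S|\ge\twr_h(n^C)$ for every standard $C$. An \emph{$h$-large sequence} is an internal sequence indexed by an $h$-large set.
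\end{defn}

The terms of such a sequence may be internal tuples of infinite length. Types then refer to their first $\omega$ coordinates. For $x\ge2$ and integers $c\ge1$ we have $\twr_h(x)^c\le\twr_h(x^c)$. So if $S$ is $h$-large and $c$ is standard, an internal subset of size at least $|S|^{1/c}$ is $h$-large. When $h\ge2$, one of size at least $(\log|S|)^{1/c}$ is $(h-1)$-large.

Each of the next three lemmas asks for an object satisfying a small family of internal conditions. By saturation, it is enough in their proofs to handle a finite set $\Delta$ of formulas over $A$. Part (2) of the first lemma is the argument of \cite{CFPSS,CST}.

\begin{lem}\label{lem:ramsey}
Let $(a_s)_{s\in S}$ be $h$-large and let $A$ be small.
\begin{enumerate}
\item Some $h$-large subsequence is $2$-indiscernible over $A$.
\item If $h\ge2$, some $(h-1)$-large subsequence is $3$-indiscernible over $A$.
\item Suppose that each $a_s$ is a hyperfinite sequence of tuples, and that the concatenation of these sequences is indiscernible. Then the concatenation of some $h$-large subsequence is indiscernible over $A$.
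\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Fact \ref{fac:distal} with $k=2$ to each formula of $\Delta$ in turn.

(2) Let $\ell=\lfloor(\log|S|)^{1/2}\rfloor$ and $S_0=S$. For $1\le j\le\ell$ let $s_j=\min S_{j-1}$. Let $S_j$ be a largest subset of $S_{j-1}\setminus\{s_j\}$ on which the $\Delta$-type over $a_{s_1},\dots,a_{s_j}$ is constant. By Fact \ref{fac:nip}(1) the total loss is a factor $\ell^{O(\ell)}$, so there is $s\in S_\ell$. For $\psi\in\Delta$ and $i<j<k$, the formula $\psi(a_{s_i},a_{s_j},a_{s_k})$ is equivalent to $\psi(a_{s_i},a_{s_j},a_s)$. Now apply (1) over $Aa_s$.

(3) By Fact \ref{fac:nip}(3), the concatenation splits into $q$ convex pieces which are homogeneous for $\Delta$, with $q$ standard. Cut $S$ into $q$ almost equal intervals. One of them lies inside a single piece.
\end{proof}

The next lemma produces an infinite indiscernible sequence which represents a large part of $S$. It is a form of the use of wide types in \cite{Hr}.

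\begin{lem}\label{lem:typical}
Let $(a_s)_{s\in S}$ be $h$-large and let $A$ be small. There are subsets $L<I<R$ of $S$, each of order type $\Qq$, and an $h$-large $X\subseteq S$ with $L<X<R$, such that:
\begin{enumerate}
\item $(a_s)_{s\in L+I+R}$ is indiscernible over $A$;
\item all $a_s$ with $s\in I\cup X$ have the same type over $Aa_La_R$.
\end{enumerate}
\end{lem}

\begin{proof}
Add the index $s$ as a coordinate of $a_s$. Then $L<X<R$ will follow from (2). Call $U\subseteq S$ \emph{typical} for $\psi$ if, whenever $u\in U$, the tuple $\bar u$ is from $U\setminus\{u\}$ and $\psi(a_u;a_{\bar u})$ holds, at least $|S|^{1/2}$ indices $s$ satisfy $\psi(a_s;a_{\bar u})$.

For standard $p$, choose $p$ elements of $S$ independently and uniformly. With probability $1-O(|S|^{-1/2})$ they are distinct and typical for all $\psi\in\Delta$. If $p$ is large, Ramsey's theorem gives a $\Delta$-indiscernible subsequence of any prescribed standard length. By saturation we obtain $L+I+R$ which satisfies (1) and is typical for all formulas over $A$. For $u\in I$, every formula in $\tp(a_u/Aa_La_R)$ is then satisfied by at least $|S|^{1/2}$ terms. Saturation gives $X$.
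\end{proof}

\begin{lem}\label{lem:blocks}
Let $(a_s)_{s\in S}$ be an $h$-large sequence of finite tuples and let $A$ be small. There is an $h$-large sequence of \emph{blocks} $B_u=(a_{u,i})_{i<\nu}$, with $\nu$ infinite, such that:
\begin{enumerate}
\item the concatenation of the blocks is a subsequence of $(a_s)_{s\in S}$;
\item for each $u$, all $a_{u,i}$ have the same type over $A\cup\{a_{u',0}:u'\ne u\}$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to find blocks of a given standard length $q$ which satisfy (2) for $\Delta$. Choose a standard $c$ such that there are at most $H^c$ many $\Delta$-types over any $H\ge2$ terms, and let $H=\lfloor|S|^{1/(c+3)}\rfloor$. Take $H$ disjoint intervals of $S$ of size $H^{c+2}$, and choose $a_{u,0}$ uniformly from the $u$-th interval, independently for different $u$.

Fix all the choices except the $u$-th. The $\Delta$-types over them split the $u$-th interval into at most $H^c$ classes. So the probability that $a_{u,0}$ is among the last $q$ members of its class is at most $q/H^2$. With positive probability this happens for no $u$. Let $B_u$ consist of $a_{u,0}$ and the next $q-1$ members of its class.
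\end{proof}

\section{Analysis of indiscernibles}\label{sec:analysis}

In this section we attach finitely many values to each term of an indiscernible sequence. We show first that they generate all the values that occur, and then that the terms interact only through the elements carrying these values.

\begin{assumption}\label{ass:base}
The sequence $(a_s)_{s\in L+I+R}$ of $d$-tuples is indiscernible over $A$. The three parts are infinite, $L$ has no last element and $R$ has no first element. We call $M=\gen{Aa_La_R}$ the \emph{base}.
\end{assumption}

The sequence $(a_s)_{s\in I}$ is indiscernible over $M$. Moreover, a formula over $M$ which holds of finitely many of its terms remains true if we move the leftmost few of them into $L$, beyond the parameters of the formula, or the rightmost few into $R$. We call this \emph{moving to the base}.

The results below depend only on the Ehrenfeucht--Mostowski type of $(a_s)_{s\in I}$ over $M$, so in the proofs we take $I=\Qq$. Every order automorphism of $I$ then extends to an automorphism of $\C$ over $M$.

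\subsection*{Values}

\begin{lem}\label{lem:values}
\begin{enumerate}
\item If $f$ is $M$-definable, $f(a_s)\ne0$, and $v(f(a_s))$ is the same for all $s\in I$, then this value lies in $\Gamma(M)$.
\item For finite nonempty $F\subseteq I$ we have $\Gamma(Ma_F)=\sum_{s\in F}\Gamma(Ma_s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the relation $f(a_{s'})\asymp f(a_s)$, with $s'<s$, move $s'$ to the base.

(2) We use induction on $k=|F|$. Let $k\ge2$, let $f$ be $M$-definable and nonzero on increasing $k$-tuples, and put $\delta(\bar s)=v(f(a_{\bar s}))$. Choose $N>dk$ and
\[
p_1<\dots<p_N<\bar q_1<\dots<\bar q_N
\]
in $I$, where each $\bar q_j$ is an increasing $(k-1)$-tuple. By the Wilkie inequality, the $N^2$ values $\delta(p_i\bar q_j)$ span a space of dimension at most $dkN$ over $\Gamma(M)$. So there is a relation
\[
\sum_{i,j}\lambda_{ij}\,\delta(p_i\bar q_j)=\gamma\in\Gamma(M)
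\]
with some $\lambda_{ij}\ne0$. Fix such $i,j$. The relation still holds if we replace $p_i$ by an index $p'>p_i$ lying before the next index, or $\bar q_j$ by a tuple $\bar q'>\bar q_j$ lying before the next tuple, or both. The alternating sum of the four relations gives
\[
\delta(p'\bar q)=\delta(p\bar q)+\delta(p'\bar q')-\delta(p\bar q')
\]
for $p=p_i$ and $\bar q=\bar q_j$, and hence for all $p<p'<\bar q<\bar q'$. Take $p'\bar q$ to enumerate $F$, and move $p$ and $\bar q'$ to the base. The three terms on the right then lie in $\Gamma(Ma_{\bar q})$, $\Gamma(Ma_{p'})$ and $\Gamma(M)$.
\end{proof}

\begin{defn}
A \emph{scale} is a tuple $g=(g_1,\dots,g_t)$ of positive $M$-definable functions such that, for $s\in I$ and $x_s=g(a_s)$, the entries of $v(x_s)$ form a basis of $\Gamma(Ma_s)$ over $\Gamma(M)$.
\end{defn}

Scales exist by the Wilkie inequality. Fix one for the rest of the section.

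\begin{cor}\label{cor:scale}
\begin{enumerate}
\item For $F\subseteq I$, the entries of all the $v(x_s)$ with $s\in F$ form a basis of $\Gamma(Ma_F)$ over $\Gamma(M)$.
\item Let $B\supseteq M$, and let $J\subseteq I$ be infinite with $(a_s)_{s\in J}$ indiscernible over $B$. Let $f$ be $B$-definable and nonzero on increasing $k$-tuples from $J$. Then there are $\gamma\in\Gamma$ and $\lambda_1,\dots,\lambda_k\in\Lambda^t$ such that
\[
v(f(a_{s_1},\dots,a_{s_k}))=\gamma+\sum_{j}\lambda_j\cdot v(x_{s_j})\qquad\text{for all } s_1<\dots<s_k \text{ in } J .
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) They span by Lemma \ref{lem:values}(2). Suppose that $\sum_s\lambda_s\cdot v(x_s)\in\Gamma(M)$ and $\lambda_{s_0}\ne0$. Moving $s_0$ slightly shows that $\lambda_{s_0}\cdot v(x_s)$ does not depend on $s$. By Lemma \ref{lem:values}(1) it lies in $\Gamma(M)$, a contradiction.

(2) Again we may take $J=\Qq$. Let $f$ be defined over $Mm$, where $m$ is a tuple of length $e$. Take increasing $k$-tuples $\bar s_0<\dots<\bar s_e$, with union $F$. By the Wilkie inequality over $Ma_F$, and by (1), there is a relation
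\[
\sum_i\mu_i\,v(f(a_{\bar s_i}))=\gamma_0+\sum_{s\in F}\lambda_s\cdot v(x_s)
\]
with $\gamma_0\in\Gamma(M)$ and some $\mu_i=1$. It still holds if $\bar s_i$ is replaced by any increasing tuple between the neighboring tuples. So, for suitable $\lambda_j$, the value $v(f(a_{\bar s}))-\sum_j\lambda_j\cdot v(x_{s_j})$ is the same for any two tuples in that interval. By indiscernibility it is the same for any two tuples in $J$.
\end{proof}

\subsection*{Domination}

The next theorem is an analogue of the domination theorems for algebraically closed and real closed valued fields over maximal models \cite{HHM,EHM}; see also \cite{Men}. Those proofs use separated bases of finite-dimensional vector spaces. In place of linear algebra, we compare approximations coming from the left with approximations coming from the right.

\begin{thm}\label{thm:dom}
Suppose $I=\Qq$ and $s\in I$. Then $\tp(a_s/Mx_s)$ implies $\tp(a_s/Mx_sa_{I\setminus\{s\}})$.
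\end{thm}

\begin{proof}
We go through the coordinates of $a_s$ one at a time. Let $y_s$ be the current coordinate, and let $w_s$ consist of $x_s$ and the earlier coordinates. Put $K_s=\gen{Mw_s}$. By induction, for every $s$,
\begin{equation}\label{eq:ind}
\tp(w_s/Mx_s)\vdash\tp(w_s/Mx_sa_{I\setminus\{s\}}).
\end{equation}
We must show that $\tp(y_s/K_s)$ implies $\tp(y_s/K_sa_{I\setminus\{s\}})$. This is clear if $y_s\in K_s$. Otherwise $y_s$ is immediate over $K_s$, since $\Gamma(Ma_s)=\Gamma(Mx_s)$.

Say that $b$ is \emph{close} to $y_s$ if $v(y_s-b)>v(y_s-K_s)$. By Remark \ref{rem:immediate}, this means that $b$ realizes $\tp(y_s/K_s)$. If a model containing $K_s$ has no close element, then the cut of $y_s$ extends uniquely to it. So it suffices to show that $\gen{K_sa_{I\setminus\{s\}}}$ has no element close to $y_s$.

Suppose $b\in\gen{Ma_sa_F}$ is close to $y_s$. By Corollary \ref{cor:scale}(1), there is $\rho\in\gen{Mx_sx_F}$ such that
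\begin{equation}\label{eq:rho}
|y_s-b|\le\rho\qquad\text{and}\qquad v(\rho)>v(y_s-K_s).
\end{equation}
If $b=y_s$ we take $\rho=0$. Let $N=\gen{Mw_I}$.

\medskip\noindent\emph{Step 1. No element of $N$ is close to $y_s$.}

Otherwise take a close $b\in\gen{K_sw_F}$ with $F\subseteq I\setminus\{s\}$ of minimal size. Then $F\ne\emptyset$. Fix $j\in F$, let $K=\gen{K_sw_{F\setminus\{j\}}}$, and write $b=\theta(w_j)$ with $\theta$ definable over $K$. Take $\rho$ as in \eqref{eq:rho}.

By \eqref{eq:ind}, the condition $|y_s-\theta(w)|\le\rho$ on $w$ follows from a formula in $\tp(w_j/Mx_j)$. That formula has a solution in the model $\gen{Mx_j}$. So some $b'\in\gen{Kx_j}$ is close to $y_s$.

By minimality $K$ has no close element. Hence $b'\notin K$, and the set $v(b'-K)=v(y_s-K)$ has no maximum. Thus $\Gamma(Kb')=\Gamma(K)$. By exchange, $\gen{Kx_j}$ is generated over $\gen{Kb'}$ by fewer than $t$ elements. But the $t$ entries of $v(x_j)$ are independent over $\Gamma(K)$, by Corollary \ref{cor:scale}(1). This contradicts the Wilkie inequality.

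\medskip\noindent\emph{Step 2. No element of $\gen{Ny_{I\setminus\{s\}}}$ is close to $y_s$.}

Otherwise take $F\ni s$ of minimal size such that some $b\in\gen{Ny_{F\setminus\{s\}}}$ is close to $y_s$. By Step 1, $|F|\ge2$. Let $j\in F\setminus\{s\}$ and $N'=\gen{Ny_{F\setminus\{s,j\}}}$. By minimality $N'$ has no element close to $y_s$. So $b\notin N'$, and $b$ has the same type as $y_s$ over $N'$. By exchange, $y_j=f(b)$ for an $N'$-definable $f$. Then $f(y_s)$ has the same type as $y_j$ over $N'$, so it is close to $y_j$.

Therefore, for \emph{every} $j\in F$, some element of $\gen{Ny_{F\setminus\{j\}}}$ is close to $y_j$. Use this for $j=\max F$ and $j=\min F$, and apply automorphisms taking $j$ to $s$. We get two elements close to $y_s$,
\[
b^-\in\gen{Mw_{G^-}\,y_{G^-\cap(-\infty,s)}},\qquad
b^+\in\gen{Mw_{G^+}\,y_{G^+\cap(s,\infty)}},
\]
where $G^-$ and $G^+$ are finite and contain $s$. Apply to $b^-$ an automorphism fixing $[s,\infty)$, and to $b^+$ one fixing $(-\infty,s]$, to arrange that
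\[
G^-\cap(-\infty,s)<G^+\qquad\text{and}\qquad G^-<G^+\cap(s,\infty).
\]
By symmetry, suppose that $|y_s-b^-|\le|y_s-b^+|$. The indices in $G^-\cap(-\infty,s)$ are the leftmost ones in this inequality, so we may move them to the base. This turns $b^-$ into an element $b'\in N$ with $|y_s-b'|\le|y_s-b^+|$. Then $b'$ is close to $y_s$, contradicting Step 1.

\medskip\noindent\emph{Step 3. No element of $\gen{K_sa_{I\setminus\{s\}}}$ is close to $y_s$.}

Suppose that $\theta(w_s;a_F)$ is close, where $s\notin F$ and $\theta$ is $M$-definable. Take $\rho(x_s,x_F)$ as in \eqref{eq:rho}. Let $J$ be the convex component of $I\setminus F$ containing $s$. For every $j\in J$ we have $v(\rho(x_j,x_F))>v(y_j-K_j)$, and the inequality
\begin{equation}\label{eq:sample}
|y_j-\theta(w_j;z)|\le\rho(x_j,x_F)
\end{equation}
holds for $z=a_F$. Let $Q\subseteq J$ be finite. Since $\gen{Ny_Q}$ is a model, it contains some $z$ satisfying \eqref{eq:sample} for all $j\in Q$. If $Q$ is large enough, Fact \ref{fac:nip}(2) and the density of $J$ show that this $z$ also satisfies \eqref{eq:sample} for some $j\in J\setminus Q$. Then $\theta(w_j;z)$ is close to $y_j$, contradicting Step 2.
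\end{proof}

\begin{cor}\label{cor:dom}
Let $s_1<\dots<s_k$ be in $I$. Suppose that each of $b_1,\dots,b_k$ realizes $\tp(a_{s_1}/M)$, and that $(g(b_1),\dots,g(b_k))$ has the same type as $(x_{s_1},\dots,x_{s_k})$ over $M$. Then $(b_1,\dots,b_k)$ has the same type as $(a_{s_1},\dots,a_{s_k})$ over $M$.
\end{cor}

\begin{proof}
Applying an automorphism over $M$, assume that $g(b_j)=x_{s_j}$ for all $j$. Then $b_j$ realizes $\tp(a_{s_j}/Mx_{s_j})$. By Theorem \ref{thm:dom}, an automorphism fixing $M$, $x_{s_j}$ and all the $a_{s_i}$ with $i\ne j$ takes $b_j$ to $a_{s_j}$. Do this for $j=1,\dots,k$ in turn.
\end{proof}

\section{There are no step functions}\label{sec:steps}

Here we deal with the main obstacle. A definable family of functions may well contain step functions, with the place of the step as a parameter. The sequence is then not indiscernible over that parameter. We need to know that a step cannot be hidden by sharing its position between two parameters, neither of which cuts the sequence.

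There are two cases. If the size of the step is known to both parameters, we add up many steps and contradict dependence. If it is not, we differentiate with respect to the size and contradict linear algebra.

\begin{thm}\label{thm:step}
Let $J$ and $J'$ be infinite, and let $(w_i)_{i\in J+J'}$ be indiscernible over $Az$ and over $Az'$. Let $f$ be $A$-definable and $c\ne0$. Then it is impossible that
\[
f(w_i;z)-f(w_i;z')\sim c\quad\text{for all } i\in J,\qquad
f(w_i;z)-f(w_i;z')\prec c\quad\text{for all } i\in J'.
\]
The same holds with $J'+J$ in place of $J+J'$.
\end{thm}

\begin{proof}
The last sentence follows by reversing the order. Suppose that the two conditions hold. By compactness we may assume that the sequence is indexed by $L+J+J'+R$, with each part of order type $\Qq$, and that the first condition holds on $L+J$ and the second on $J'+R$. Put
\[
I=J+J',\qquad M_0=\gen{Aw_Lw_R},\qquad M=\gen{M_0z},\qquad M'=\gen{M_0z'} .
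\]
Both $M$ and $M'$ are bases in the sense of Assumption \ref{ass:base}.

\medskip\noindent\emph{Case 1. $v(c)\in\Gamma(M)\cap\Gamma(M')$.}

Choose $e\in M$ and $e'\in M'$ with $e\sim c\sim e'$. Let $p=\tp(ze/M_0w_I)$ and $p'=\tp(z'e'/M_0w_I)$. Both types are invariant under the order automorphisms of $I$.

Let $\mathfrak c$ be a cut of $I$ with no endpoint on either side. Say that realizations $(z_1,e_1)$ of $p$ and $(z_2,e_2)$ of $p'$ \emph{jump at} $\mathfrak c$ if $e_1\sim e_2$, and $f(w_i;z_1)-f(w_i;z_2)$ is $\sim e_1$ to the left of $\mathfrak c$ and $\prec e_1$ to the right. We are given a pair which jumps at the cut between $J$ and $J'$. The order automorphisms of $I$ act transitively on these cuts, so some pair jumps at $\mathfrak c$. Conjugating over $M_0w_I$, every realization of $p$, and every realization of $p'$, belongs to such a pair.

Fix cuts $\mathfrak c_1<\dots<\mathfrak c_{2q}$. Starting from $(z_0,e_0)=(z,e)$, choose $(z_j,e_j)$ realizing $p'$ and $p$ alternately, so that the $(j-1)$-th and the $j$-th jump at $\mathfrak c_j$. All the $e_j$ are $\sim c$. For $i$ between $\mathfrak c_j$ and $\mathfrak c_{j+1}$, the quotient
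\[
\bigl(f(w_i;z_0)-f(w_i;z_{2q})\bigr)/c
\]
is infinitely close to $\sum_{l=j+1}^{2q}(-1)^{l+1}$. This sum is $0$ for even $j$ and $-1$ for odd $j$. As $q$ is arbitrary, this contradicts Fact \ref{fac:nip}(2).

\medskip\noindent\emph{Case 2. $v(c)\notin\Gamma(M)\cap\Gamma(M')$.}

Interchanging $z$ and $z'$ and changing the sign of $c$ if necessary, assume that $v(c)\notin\Gamma(M)$. By Corollary \ref{cor:scale}(1), after deleting at most one element of $I$ we have $v(c)\notin\Gamma(Mw_I)$. No element of $\gen{Mw_I}$ then lies between $c$ and $2c$. So
\begin{equation}\label{eq:scaling}
\tp(\tau c/Mw_I)=\tp(c/Mw_I)\qquad\text{for every }\tau\in[1,2]\subseteq\C .
\end{equation}

Let $\zeta$ be a maximal subtuple of $z'$ which is independent over $M_0$ in the sense of definable closure, and let $k$ be its length. Write $f(w;z')=f_0(w;\zeta)$ with $f_0$ definable over $M_0$. The tuple $\zeta$ is also independent over $M_0w_I$, because the terms in a dependence could be moved into $L$. Hence each $f_0(w_i;\cdot)$ is $C^1$ near $\zeta$.

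Let $q=k+1$. Let $F$ consist of $q$ elements of $J$ and $q$ elements of $J'$, and let $\chi\in\{0,1\}^F$ be the indicator of $F\cap J$. Put $\Phi(\xi)=(f_0(w_i;\xi))_{i\in F}$. We use the maximum norm. Fix a real $\eta>0$ such that every $q\times q$ matrix within $\eta$ of the triangular matrix $(1_{j\le l})_{j,l}$ is invertible.

\begin{claim}
The image of the derivative $D\Phi(\zeta)$ contains no vector within $\eta$ of $\chi$.
\end{claim}

Suppose that it does. By indiscernibility over $M'$, the same is true when $F$ is replaced by any $2q$ indices and $\chi$ by the indicator of the first $q$ of them. Take $i_1<\dots<i_{3q}$. For $1\le l\le q$, use the indices $i_{l+1},\dots,i_{l+2q}$ to obtain $\xi_l\in\C^k$ with
\[
\bigl|\nabla f_0(w_{i_{q+j}};\zeta)\cdot\xi_l-1_{j\le l}\bigr|\le\eta\qquad(1\le j\le q).
\]
These inner products form an invertible $q\times q$ matrix of rank at most $k$, which is absurd. This proves the claim.

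Let $Z$ be the set of those $\xi$ such that $\Phi$ is $C^1$ near $\xi$ and the image of $D\Phi(\xi)$ contains no vector within $\eta$ of $\chi$. Put $b=(f(w_i;z))_{i\in F}$ and
\[
\sigma(r)=\inf_{\xi\in Z}\bigl\|(b-\Phi(\xi))/r-\chi\bigr\| .
\]
The function $\sigma$ is definable over $Mw_I$. Since $\zeta\in Z$, the number $\sigma(c)$ is infinitesimal. By \eqref{eq:scaling}, so is $\sigma(\tau c)$ for every $\tau\in[1,2]$, and therefore so is the supremum of these numbers. Definable choice gives a definable map $\xi:[1,2]\to Z$ such that all the values of
\[
u(\tau)=(b-\Phi(\xi(\tau)))/c-\tau\chi
\]
are infinitesimal.

By o-minimality there is an interval of non-infinitesimal length on which $\xi$ is $C^1$ and, for each $i\in F$, one of $u_i'\ge\eta$, $u_i'\le-\eta$, $|u_i'|<\eta$ holds throughout. By the mean value theorem it is always the third. At any point $\tau$ of this interval, the vector $-D\Phi(\xi(\tau))\xi'(\tau)/c=\chi+u'(\tau)$ is within $\eta$ of $\chi$. This contradicts $\xi(\tau)\in Z$.
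\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We add one coordinate at a time. The step we have to prove is the following.

\begin{prop}\label{prop:step}
Let $A$ be small and let $a_s=(w_s,y_s)$, $s\in S$, be an $(h+2)$-large sequence, where $w_s$ is a finite tuple and $y_s\in\C$. If $(w_s)_{s\in S}$ is indiscernible over $A$, then some $h$-large subsequence of $(a_s)_{s\in S}$ is indiscernible over $A$.
\end{prop}

We first normalize. The sequence $(w_s)$ satisfies Assumption \ref{ass:base}, with $L$ the first $\omega$ indices and $R$ the last $\omega$ indices. Replace $A$ by the resulting base and $S$ by its middle third. Fix a scale $g$ for $(w_s)$. It is now $A$-definable, and we put $x_s=g(w_s)\in\C^t$. This notation stays in force until the proposition is proved.

We start with the second tree. The use of geometric growth in this lemma goes back to \cite{BM}, and to \cite{JT} in the case of several linear forms.

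\begin{lem}\label{lem:second}
Let $X\subseteq S$ be $(h+1)$-large, with $(w_s)_{s\in X}$ indiscernible over $B\supseteq A$. Let $(\epsilon_s)_{s\in X}$ be an internal sequence of positive elements. Suppose that for each $\lambda\in\Lambda^t$ the map $s\mapsto v(\epsilon_s/x_s^\lambda)$ is injective on $X$. Then some $h$-large subsequence of $(w_s,\epsilon_s)_{s\in X}$ is indiscernible over $B$.
\end{lem}

\begin{proof}
Put $\xi_s=(v(x_s),v(\epsilon_s))\in\Gamma^{t+1}$. For each nonzero $\lambda\in\Lambda^{t+1}$, the map $s\mapsto\lambda\cdot\xi_s$ is injective, by the hypothesis and Corollary \ref{cor:scale}(1). Choose a small $B'\supseteq B$ such that $\Gamma(B')$ contains the constants $\gamma$ given by Corollary \ref{cor:scale}(2) for all $B$-definable functions on $(w_s)_{s\in X}$.

By Lemma \ref{lem:ramsey}(2), there is an $h$-large $Y\subseteq X$ on which $(w_s,\epsilon_s)$ is $3$-indiscernible over $B'$. Let $\alpha$ and $\beta$ be its first and last elements, and let $B''=B'w_\alpha\epsilon_\alpha w_\beta\epsilon_\beta$. By Lemma \ref{lem:ramsey}(1), there is an $h$-large $Y'\subseteq Y\setminus\{\alpha,\beta\}$ on which the sequence is $2$-indiscernible over $B''$.

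\begin{claim}
Let $\gamma\in\Gamma(B')$, and let $\lambda_1,\dots,\lambda_k\in\Lambda^{t+1}$ be not all zero. Then $\gamma+\sum_j\lambda_j\cdot\xi_{s_j}$ is nonzero, and its sign is the same for all $s_1<\dots<s_k$ in $Y'$.
\end{claim}

Fix $\lambda\ne0$ and put $\phi(s)=\lambda\cdot\xi_s$. This function is strictly monotone on $Y$. Suppose that $|\phi(s_3)-\phi(s_2)|\ge|\phi(s_2)-\phi(s_1)|$ for all increasing triples. Then $|\phi(s)-\phi(\alpha)|$ at least doubles at each step. By $3$-indiscernibility it is multiplied at each step by more than any standard number, so its archimedean class is strictly increasing on $Y'$. Otherwise the opposite inequality holds for all triples, and the archimedean class of $\phi(s)-\phi(\beta)$ is strictly decreasing on $Y'$.

We can therefore write the expression in the claim as
\[
\gamma'+\sum_{j:\lambda_j\ne0}\omega_j(s_j),
\]
where $\gamma'\in\Gamma(B'')$, and each $\omega_j$ has constant sign and strictly monotone archimedean class. By $2$-indiscernibility over $B''$, the way in which the classes of two terms compare does not depend on the indices. The two classes cannot be equal, since moving one index changes one class and not the other. So the same term always dominates, which proves the claim.

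Let $\bar s$ and $\bar s'$ be increasing $k$-tuples from $Y'$. There is an elementary map over $B$ taking $w_{\bar s}$ to $w_{\bar s'}$, and we extend it by $\epsilon_{s_j}\mapsto\epsilon_{s'_j}$ for $j=1,\dots,k$. Suppose this has been done below $j$, and let $K=\gen{Bw_{\bar s}\epsilon_{s_1}\dots\epsilon_{s_{j-1}}}$.

By the claim and the choice of $B'$, the values $v(\epsilon_{s_i})$ are independent over $\Gamma(Bw_{\bar s})$. By the Wilkie inequality, every nonzero $b\in K$ therefore satisfies
\[
b\asymp f(w_{\bar s})\prod_{i<j}\epsilon_{s_i}^{\mu_i}
\]
for some $B$-definable $f$ and $\mu_i\in\Lambda$. The image $b'$ of $b$ satisfies the same relation with $\bar s'$. So $v(\epsilon_{s_j})-v(b)$ and $v(\epsilon_{s'_j})-v(b')$ are given by one expression of the kind in the claim. They are nonzero and have the same sign. Hence the map takes the cut of $\epsilon_{s_j}$ to the cut of $\epsilon_{s'_j}$, as required.
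\end{proof}

For the first tree we use the following construction.

\begin{construction}\label{con:blocks}
Apply Lemma \ref{lem:blocks} to $(a_s)_{s\in S}$, and then Lemma \ref{lem:ramsey}(2) to the blocks. We get an $(h+1)$-large sequence of blocks
\[
B_u=(a_{u,i})_{i<\nu}=(w_{u,i},y_{u,i})_{i<\nu}\qquad(u\in U)
\]
which is $3$-indiscernible over $A$. From now on $a_u=(w_u,y_u)$ stands for $a_{u,0}$, the \emph{representative} of $B_u$, and $x_u=g(w_u)$.

Apply Lemma \ref{lem:typical} to this sequence of blocks, obtaining $L,I,R$ and an $(h+1)$-large set $X$ inside $U$. Let $M=\gen{Aa_La_R}$ be the base of the representatives. By Lemma \ref{lem:ramsey}(3), we may shrink $X$ so that $(w_{u,i})_{u\in X,\,i<\nu}$, ordered lexicographically, is indiscernible over $M$.

The sequence $(w_{u,i})_{u\in I,\,i<\omega}$ is also indiscernible over $M$. Indeed, given a formula over $M$, one of the pieces in Fact \ref{fac:nip}(3) contains all the blocks from some interval of $I$. Any finite tuple can be moved into this interval by an automorphism over $M$.

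These two sequences of $w$'s have the same Ehrenfeucht--Mostowski type over $M$. This is because that type can be read off from a single block, and all the blocks indexed by $I\cup X$ have the same type over $M$.
\end{construction}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Carry out Construction \ref{con:blocks}, and consider the indiscernible sequence $(a_u)_{u\in L+I+R}$ with base $M$. There are two cases.

\medskip\noindent\emph{Case 1. $\Gamma(Ma_u)=\Gamma(Mw_u)$ for $u\in I$.}

Then this sequence has a scale which is a function of $w_u$ alone. Take an increasing tuple of representatives from $X$. Each entry has the same type over $M$ as the representatives from $I$. Its $w$-part has the same type over $M$ as the $w$-part of an increasing tuple from $I$. By Corollary \ref{cor:dom}, the whole tuple has the same type over $M$ as an increasing tuple from $I$. So $(a_u)_{u\in X}$ is indiscernible over $M$, and we are done.

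\medskip\noindent\emph{Case 2. $\Gamma(Ma_u)\ne\Gamma(Mw_u)$ for $u\in I$.}

By the valuation property there are an $A$-definable function $\theta$ and a finite tuple $m$ from $a_La_R$ such that
\[
v(y_u-\theta(w_u;m))\notin\Gamma(Mw_u)\qquad(u\in I).
\]
Put $\epsilon_u=|y_u-\theta(w_u;m)|$. For $u\in I\cup X$, the difference $y_u-\theta(w_u;m)$ is nonzero and has constant sign. So if a subsequence of $(w_u,\epsilon_u)_{u\in X}$ is indiscernible over $M$, then so is the corresponding subsequence of $(a_u)_{u\in X}$. By Lemma \ref{lem:second}, it is enough to prove the following.

\begin{claim}
For each $\lambda\in\Lambda^t$, the map $u\mapsto v(\epsilon_u/x_u^\lambda)$ is injective on $X$.
\end{claim}

Fix $\lambda$. For $a=(w,y)$ put
\[
f(w;z)=\theta(w;z)/g(w)^\lambda,\qquad E(a;z)=y/g(w)^\lambda-f(w;z),\qquad c_u=E(a_u;m).
\]
Thus $|c_u|=\epsilon_u/x_u^\lambda$. Suppose, towards a contradiction, that $c_{u_0}\asymp c_{u_1}$ for some $u_0<u_1$ in $X$.

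We first show that the level is constant on blocks. We have $E(a_{u_1};m)\sim\tau c_{u_0}$ for a real $\tau$. This is a statement about the type of $a_{u_1}$ over $A$ and other representatives. By Lemma \ref{lem:blocks}(2), it holds for every member of $B_{u_1}$. So $E(a_{u_1,i};m)\sim c_{u_1}$ for all $i<\omega$. Since this is a property of $\tp(B_{u_1}/M)$,
\begin{equation}\label{eq:plateau}
E(a_{u,i};m)\sim c_u\qquad\text{for all } u\in I \text{ and } i<\omega .
\end{equation}

On $I$, the value $v(c_u)$ is not constant. Otherwise it would lie in $\Gamma(M)$ by Lemma \ref{lem:values}(1), and $v(\epsilon_u)$ would lie in $\Gamma(Mw_u)$. So it is strictly monotone. We assume that
\begin{equation}\label{eq:decr}
c_{u'}\prec c_u\qquad\text{for } u<u' \text{ in } I .
\end{equation}
The other case is symmetric, using $L$ in place of $R$ below.

Next we recover the level from two blocks, without using $m$. Fix $u<u'$ in $I$, and let $W$ be the sequence $(w_{u,i})_{i<\omega}$ followed by $(w_{u',i})_{i<\omega}$. It is indiscernible over $Am$. There is no $z$ such that $W$ is indiscernible over $Az$ and
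\[
E(a_{u,i};z)\prec c_u\quad\text{and}\quad E(a_{u',i};z)\prec c_u\qquad\text{for all } i<\omega .
\]
Indeed, $f(w;z)-f(w;m)=E(a;m)-E(a;z)$. By \eqref{eq:plateau} and \eqref{eq:decr}, this difference would be $\sim c_u$ on the first half of $W$ and $\prec c_u$ on the second, contradicting Theorem \ref{thm:step}.

By compactness, finitely many of these conditions on $z$ are already inconsistent. So there are a standard $q$ and a formula $\psi(z;B,B')$ over $A$ with the following properties. The formula $\psi(z;B_u,B_{u'})$ is a finite part of the statement that $W$ is indiscernible over $Az$, and no $z$ satisfying it has $|E(a;z)|\le|c_u|/q$ for all $a$ among the first $q$ members of $B_u$ and of $B_{u'}$. Define
\[
\gamma(B,B')=\inf_{z\,:\,\psi(z;B,B')}\ \max\bigl\{|E(a;z)| : a \text{ is among the first } q \text{ members of } B \text{ or of } B'\bigr\},
\]
with value $0$ if there is no such $z$. This is an $A$-definable function of two blocks. The choice $z=m$ is allowed for $B_u,B_{u'}$, so
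\begin{equation}\label{eq:visible}
|c_u|/q\le\gamma(B_u,B_{u'})\le2|c_u| .
\end{equation}

Choose $r\in R$ below all the indices from $R$ that occur in $m$. By indiscernibility, \eqref{eq:visible} also holds with $r$ in place of $u'$. It is then a formula in $\tp(B_u/AB_LB_R)$. By Lemma \ref{lem:typical}(2),
\begin{equation}\label{eq:transfer}
\gamma(B_u,B_r)\asymp c_u\qquad\text{for all } u\in I\cup X .
\end{equation}
By \eqref{eq:decr} and \eqref{eq:transfer}, we have $\gamma(B_{u'},B_r)\prec\gamma(B_u,B_r)$ for $u<u'$ in $I$. This relation is decided by the type over $A$ of the triple $(B_u,B_{u'},B_r)$, and the blocks indexed by $U$ are $3$-indiscernible over $A$. So it also holds for the triple $u_0<u_1<r$. Now \eqref{eq:transfer} gives $c_{u_1}\prec c_{u_0}$, a contradiction. This proves the claim and the proposition.
\end{proof}

\begin{thm}\label{thm:large}
Let $A$ be small and $h\ge1$. Every $(h+2d)$-large sequence in $\C^d$ has an $h$-large subsequence which is indiscernible over $A$.
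\end{thm}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By the induction hypothesis, the first $d-1$ coordinates are indiscernible over $A$ on some $(h+2)$-large subsequence. Apply Proposition \ref{prop:step}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mainA}]
Suppose that no $C$ works for $\varphi$. Apply transfer with an infinite $C\in{}^*\Nn$. We obtain $n\ge2$ in ${}^*\Nn$, a parameter $b$ in $\C$, and an internal sequence in $\C^d$ of length $\twr_{2d+1}(n^C)$ with no internal homogeneous subsequence of length $n$. This sequence is $(2d+1)$-large with respect to $n$. By Theorem \ref{thm:large} it has a $1$-large subsequence which is indiscernible over $b$. That subsequence is homogeneous and has length at least $n$, a contradiction.
\end{proof}

\section{Other o-minimal structures}\label{sec:other}

Chernikov, Starchenko and Thomas used Fact \ref{fac:dimone} to characterize polynomial boundedness by the growth of Ramsey functions in dimension one. The characterization now holds in each dimension.

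\begin{cor}
Let $\RR$ be an o-minimal expansion of the real field and let $d\ge1$. The following are equivalent.
\begin{enumerate}
\item $\RR$ is polynomially bounded.
\item There is $h$ such that every formula $\varphi$ of dimension $d$ satisfies $R_\varphi(n)\le\twr_h(n^C)$ for some $C$.
\end{enumerate}
When they hold, the least such $h$ is between $d+2$ and $2d+1$.
\end{cor}

\begin{proof}
Main Theorem \ref{mainA} shows that (1) implies (2) with $h=2d+1$. If (1) fails, then the exponential function is definable, by Miller's theorem \cite{Mil}. Adding dummy coordinates to the formulas of Fact \ref{fac:dimone}(2) then refutes (2). The lower bound on $h$ is Fact \ref{fac:lower} for $d\ge2$, and \cite[Proposition 1.5]{BM} for $d=1$.
\end{proof}

It is the dimension of the set containing the points that matters, and not that of the ambient space.

\begin{cor}
Let $\RR$ be as in Main Theorem \ref{mainA}, let $Y\subseteq\Rr^m$ be a definable set of dimension $d\ge1$, and let $\varphi$ be a formula of dimension $m$. There is $C$ such that, for every parameter, every sequence of $\twr_{2d+1}(n^C)$ points of $Y$ has a homogeneous subsequence of length $n$.
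\end{cor}

\begin{proof}
Decompose $Y$ into finitely many cells. Each cell is in definable bijection with a subset of $\Rr^d$, and one of them contains a fixed fraction of the terms. Transport $\varphi$ along the bijection and apply Main Theorem \ref{mainA}.
\end{proof}

\begin{example}
Let $F$ be real analytic on a neighborhood of $([0,1]^2)^k$. Its restriction to this cube is definable in the real field with restricted analytic functions. So there is $C$ such that every sequence of $\twr_5(n^C)$ points in the unit square has a subsequence of length $n$ on whose increasing $k$-tuples $F$ is always positive or never positive. Fact \ref{fac:distal} gives a tower of height $k-1$ here.
\end{example}

\begin{rem}
We pay for the two trees of one coordinate before starting on the next, because Theorem \ref{thm:step} needs the earlier coordinates to be fully indiscernible. We do not know whether the second tree of one coordinate can always be treated together with the first tree of the next. If it can, the optimal height is $d+2$ in every polynomially bounded o-minimal expansion of the real field.
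\end{rem}

\end{document}
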